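# The Widom–Sobolev formula for matrix-valued symbols on sets of finite perimeter, with the sharp Hölder exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Widom–Sobolev formula for discontinuous matrix-valued symbols when both cut-off sets are arbitrary bounded sets of finite perimeter. For symbols depending only on momentum, the test function may have Hölder singularities of any order $\gamma\ge 1-1/d$, and this threshold is sharp. In particular, the enhanced area law for the von Neumann entropy holds for all such sets. For symbols that also depend on position, we prove the formula for $C^2$ test functions and show that it can fail for the von Neumann entropy, even on balls.

## 1. Introduction

### 1.1 Setting

Let $L\ge2$, $N_L=L^{d-1}\log L$ and $\hat\xi=-i\nabla/L$. On $L^2(\mathbb R^d;\mathbb C^n)$ put
$$\operatorname{Op}(A)u(x)=\Big(\frac L{2\pi}\Big)^d\iint e^{iL\xi\cdot(x-y)}A(x,\xi)u(y)\,dy\,d\xi .$$
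Throughout, $\Lambda,\Gamma\subset\mathbb R^d$ are **bounded sets of finite perimeter**. The symbols $A_1,A_2$ belong to $C_b^\infty(\mathbb R^{2d};\mathbb C^{n\times n})$, and $A_2$ is compactly supported in $\xi$. Set $\Gamma_1=\Gamma$, $\Gamma_2=\Gamma^c$, $P=1_\Lambda(x)$, $Q_j=1_{\Gamma_j}(\hat\xi)$, $Q=Q_1$, and
$$D_L=\sum_{j=1}^2PQ_j\operatorname{Op}(A_j)Q_jP,\qquad G_L=\tfrac12(D_L+D_L^*).$$

For a test function $h$ with $h(0)=0$, the Widom–Sobolev formula reads
$$\operatorname{Tr}h(G_L)=L^d\,\mathfrak W_0(h)+N_L\,\mathfrak W_1(h)+o(N_L),\qquad L\to\infty, \tag{1}$$
where
$$\mathfrak W_0(h)=(2\pi)^{-d}\sum_j\int_\Lambda\int_{\Gamma_j}\operatorname{tr}h(A_j)\,d\xi\,dx,$$
$$\mathfrak W_1(h)=(2\pi)^{1-d}\int_{\partial^*\Lambda}\int_{\partial^*\Gamma}\mathfrak I\big[\operatorname{tr}h(tA_1+(1-t)A_2)\big]\,|\nu_\Lambda\cdot\nu_\Gamma|\,dS(\xi)\,dS(x),$$
$$\mathfrak I[w]=\frac1{4\pi^2}\int_0^1\frac{w(t)-tw(1)-(1-t)w(0)}{t(1-t)}\,dt .$$
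Here $\partial^*$ is the reduced boundary, $\nu$ its unit normal, and $dS$ is Hausdorff measure $\mathcal H^{d-1}$.

### 1.2 Previous results

The one-dimensional formula is due to Landau and Widom [LW, W]. Sobolev [S1–S4] proved the scalar formula in higher dimensions, and it was applied to entanglement entropy in [LSS].

Bollmann and Müller [BM] treat matrix-valued symbols. They assume that $\Lambda$ and $\Gamma$ are Lipschitz domains, piecewise $C^1$ and piecewise $C^3$ respectively. Their three main theorems give (1):

* for $D_L$, if $h$ is analytic in a large disc whose radius depends on derivatives of the symbols;
* for Hermitian symbols, if $h\in C^\infty$;
* for Hermitian symbols independent of $x$, if $h$ is $C^2$ except at finitely many points $t_j$, near which, for some $\gamma>0$,
$$|(h-h(t_j))^{(k)}(t)|\le C|t-t_j|^{\gamma-k},\qquad k=0,1,2. \tag{2}$$

Fournais, Larsen, Seiringer and Solovej [FLSS] have since proved two-term asymptotics for $Pa(\hat\xi)P$, with $\Lambda$ of finite perimeter and $a$ a function of bounded variation. They also show that these assumptions are sharp for indicator symbols. In the form quoted in [KL], their theorem gives (1) for polynomials of $PQP$ and all sets of finite measure and finite perimeter.

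Kulikov and Larsen [KL] obtain (1) for very rough functions of $PQP$. They assume that one set is a finite union of parallelepipeds and that the boundary of the other has finite upper Minkowski content, meaning that its $r$-neighbourhood has volume $O(r)$. Related eigenvalue bounds for $PQP$ are in [Az, HIM].

### 1.3 Results

For $0<\gamma<1$, let $\mathcal B_\gamma$ be the class of locally absolutely continuous functions $h$ such that, for every compact interval $I$,
$$\int_I|h'(t+u)-h'(t)|\,dt\le C_I|u|^\gamma\qquad(|u|\le1).$$
Condition (2) implies $h\in\mathcal B_\gamma$, as one sees by splitting the integral at $|t-t_j|=2|u|$. Functions in $\mathcal B_\gamma$ may have a dense set of singularities.

**Theorem 1.** *Let $\Lambda,\Gamma$ be bounded sets of finite perimeter, and let $h(0)=0$.*

**(a)** *Let $A_1,A_2$ be Hermitian and independent of $x$, and let $h\in\mathcal B_\gamma$ with $0<\gamma<1$. Then (1) holds if $\gamma\ge1-1/d$. If $\partial\Lambda$ and $\partial\Gamma$ have finite upper Minkowski content, as Lipschitz boundaries do, then (1) holds for every such $\gamma$.*

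**(b)** *If $A_1,A_2$ are Hermitian, possibly depending on $x$, then (1) holds for every $h\in C^2(\mathbb R)$.*

**(c)** *For arbitrary $A_1,A_2$, formula (1) holds with $D_L$ in place of $G_L$ if $h$ is analytic in a disc about $0$ of radius greater than $\max_j\sup\|A_j(x,\xi)\|$.*

Let $h_\alpha(t)=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$ and $h_1(t)=-t\log t-(1-t)\log(1-t)$, extended by zero outside $[0,1]$. By (2), $h_\alpha\in\mathcal B_\gamma$ whenever $\gamma\le\alpha$ and $\gamma<1$.

**Theorem 2.** **(i)** *Let $d\ge2$. There is a bounded open set $\Lambda$ of finite perimeter such that, whenever $|\Gamma|>0$ and $0<\alpha<1$,*
$$\operatorname{Tr}h_\alpha(PQP)\ge cL^{d-\alpha d/(d-1)}(\log L)^{-2d}\quad\text{for large }L.$$
*Thus Theorem 1(a) fails for every $\gamma<1-1/d$.*

**(ii)** *Let $d\ge1$, $n=2$, $A_2=0$, and let $\Lambda=\Gamma$ be the unit ball. There is a symbol $A_1(x,\xi)$, whose values are orthogonal projections, for which (1) fails for every $h_\alpha$ with $0<\alpha\le1$.*

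Since $\mathfrak I[h_\alpha]=(1+\alpha)/(24\alpha)$ by [LSS], we obtain the following.

**Corollary.** *Let $d\ge2$ and $\alpha>0$. The enhanced area law*
$$\operatorname{Tr}h_\alpha(PQP)=\frac{1+\alpha}{24\alpha}\,\frac{N_L}{(2\pi)^{d-1}}\int_{\partial^*\Lambda}\int_{\partial^*\Gamma}|\nu_\Lambda\cdot\nu_\Gamma|\,dS\,dS+o(N_L)$$
*holds for all bounded sets of finite perimeter if and only if $\alpha\ge1-1/d$.*

**What is new.** Theorem 1 contains the three main theorems of [BM], and in each it enlarges both the class of sets and the class of test functions. Relative to the later results above, the new points are:

* singular test functions under the finite perimeter hypothesis alone, for non-commuting symbols, with the exact threshold and its endpoint;
* position-dependent symbols on such sets;
* Theorem 2(ii), which shows that the restriction to $x$-independent symbols in the third theorem of [BM] cannot be removed.

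I know [FLSS] only through the thesis abstract and the accounts in [KL, MZ], and I claim no novelty for smooth test functions with $x$-independent symbols. No result of [FLSS] or [BM] is used below. The variants for unbounded sets in the closing remarks of [BM] are not treated.

### 1.4 Standard facts

We write $\|\cdot\|_p$ for Schatten (quasi-)norms of operators and for Lebesgue norms of functions. For $p\le1$, $\|\cdot\|_p^p$ is subadditive. We put $P^\perp=1-P$ and $\psi_r=r^{-d}\psi(\cdot/r)$. We use the semiclassical calculus for $C_b^\infty$ symbols [DS] and the following four facts.

**(F1) BV functions** [AFP, §§3.7–3.9]. A vector-valued $\mathbf f\in BV(\mathbb R^d)$ has a jump set $\Sigma_{\mathbf f}$, with unit normal $\nu$ and one-sided values $\mathbf f^\pm$. For $y\in\Sigma_{\mathbf f}$, the functions $\mathbf f(y+s\,\cdot)$ converge in $L^1_{\rm loc}$, as $s\to0$, to $\mathbf f^\pm(y)$ on $\{\pm\nu\cdot x>0\}$. At $\mathcal H^{d-1}$-almost every other point they converge to a constant. The measure $\nabla\mathbf f$ vanishes on $\mathcal H^{d-1}$-null sets, and $\nabla f_j=(f_j^+-f_j^-)\nu\,dS$ on $\Sigma_{\mathbf f}$. Also $\|f(\cdot+z)-f\|_1\le|z|\,|\nabla f|(\mathbb R^d)$.

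**(F2) Sets of finite perimeter** [AFP, §§3.3–3.5]. The jump set of $1_E$ is $\partial^*E$ up to an $\mathcal H^{d-1}$-null set. For an open cube $R$ of side $r$, put $\theta_E(R)=|R\cap E|\,|R\setminus E|/|R|^2$. The relative isoperimetric inequality gives
$$\theta_E(R)^q\le Cr^{1-d}|\nabla1_E|(R)\qquad(q\ge1-1/d,\ q>0). \tag{3}$$

**(F3) The Birman–Solomyak bound** [BS, Theorem 11.1]. Let $\mathcal Q_r$ be the grid of cubes of side $r$, and put $[u]_{p,r}=\sum_{R\in\mathcal Q_r}(r^{-d}\int_R|u|^2)^{p/2}$. After a dilation, the bound reads
$$\|u(x)v(\hat\xi)\|_p^p\le C_p[u]_{p,s}[v]_{p,\sigma}\qquad(0<p\le2,\ Ls\sigma=1). \tag{4}$$

**(F4) The Landau–Widom formula** [LW]. For $d=1$,
$$\operatorname{Tr}\big(1_{(0,1)}(x)1_{(0,1)}(\hat\xi)\big)^k=L/2\pi+4\,\mathfrak I[t^k]\log L+o(\log L).$$

## 2. Traces of products

Let $\mathcal V=BV\cap L^\infty$, with norm $\|f\|_1+\|f\|_\infty+|\nabla f|(\mathbb R^d)$. For $m\ge2$ and $\mathbf f,\mathbf g\in\mathcal V^m$, put
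$$\Phi_L(\mathbf f,\mathbf g)=\operatorname{Tr}\prod_{j=1}^mf_j(x)g_j(\hat\xi)-\Big(\frac L{2\pi}\Big)^d\int\prod_jf_j\int\prod_jg_j .$$
Each $f_j(x)g_j(\hat\xi)$ is Hilbert–Schmidt, so the trace exists. The next proposition is a multilinear counterpart of the polynomial formula of [FLSS].

**Proposition 3.** *We have $|\Phi_L(\mathbf f,\mathbf g)|\le CN_L\prod_j\|f_j\|_{\mathcal V}\|g_j\|_{\mathcal V}$. There is a form $\Theta_m(\mathbf a,\mathbf b)$, independent of $d$ and linear in each pair $a_j=(a_j^-,a_j^+)$ and $b_j=(b_j^-,b_j^+)$, such that*
$$\lim_{L\to\infty}\frac{\Phi_L(\mathbf f,\mathbf g)}{N_L}=(2\pi)^{1-d}\int_{\Sigma_{\mathbf f}}\int_{\Sigma_{\mathbf g}}\Theta_m(\mathbf f^\pm,\mathbf g^\pm)\;\nu_{\mathbf f}\cdot\nu_{\mathbf g}\,dS\,dS .$$
*For each pair of points, $\nu_{\mathbf g}$ is oriented so that $\nu_{\mathbf f}\cdot\nu_{\mathbf g}\ge0$.*

*Proof.* Assume that all $f_j,g_j$ lie in the unit ball of $\mathcal V$. Let $\rho$ be the standard Gaussian density, $f^s=f*\rho_s$, and $f^0=f$. If $f$ is in the unit ball, then so is $f^s$, and for $|\alpha|\ge1$,
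$$\|f-f^s\|_1\le Cs,\qquad\|\partial^\alpha f^s\|_\infty\le C_\alpha s^{-|\alpha|},\qquad\|\partial^\alpha f^s\|_1\le C_\alpha s^{1-|\alpha|}. \tag{5}$$

**Step 1: an uncertainty estimate.** Let $X$ be a product of $\ell$ factors, each of the form $f(x)$ or $g(\hat\xi)$ with $f,g$ in the unit ball. Suppose that $|u|,|v|\le1$, $\|u\|_2^2\le s$, $\|v\|_2^2\le\sigma$, and $\mu:=Ls\sigma\le1$. We claim that
$$\|u(x)Xv(\hat\xi)\|_2^2\le C_\ell L^{d-1}\mu^{3^{-\ell}}. \tag{6}$$

If all position factors stand to the left of all momentum factors, the left side is at most $L^ds\sigma=L^{d-1}\mu$. This covers $\ell\le1$. In general, $X$ differs from such an ordered product by at most $\ell^2$ terms $\pm X_1[f,g]X_2$, where $X_1$ and $X_2$ have $\ell-2$ factors in total. Put $s'=s\mu^{-2/3}$ and $\sigma'=\sigma\mu^{-2/3}$, and write
$$[f,g]=[f,g-g^{\sigma'}]+[f-f^{s'},g^{\sigma'}]+[f^{s'},g^{\sigma'}].$$

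The first two commutators contribute at most
$$\|uX_1f\,(g-g^{\sigma'})\|_2+\|uX_1(g-g^{\sigma'})\|_2+\|(f-f^{s'})g^{\sigma'}X_2v\|_2+\|(f-f^{s'})X_2v\|_2 .$$
Since $Ls\sigma'=Ls'\sigma=\mu^{1/3}$, these terms obey the required bound by (5) and induction on $\ell$. For the third commutator, its integral kernel and Plancherel's theorem give
$$\|[f^{s'}(x),g^{\sigma'}(\hat\xi)]\|_2^2\le L^{d-2}\|\nabla f^{s'}\|_2^2\|\nabla g^{\sigma'}\|_2^2\le\frac{CL^{d-2}}{s'\sigma'}=CL^{d-1}\mu^{1/3}.$$
This proves (6).

Now let $\tilde{\mathbf f},\tilde{\mathbf g}$ also have entries in the unit ball, with $\|f_j-\tilde f_j\|_1\le Cs$, $\|g_j-\tilde g_j\|_1\le C\sigma$, and $\mu=Ls\sigma\le1$. Then, with $\kappa=9^{-m}$,
$$|\Phi_L(\mathbf f,\mathbf g)-\Phi_L(\tilde{\mathbf f},\mathbf g)-\Phi_L(\mathbf f,\tilde{\mathbf g})+\Phi_L(\tilde{\mathbf f},\tilde{\mathbf g})|\le CL^{d-1}\mu^\kappa. \tag{7}$$
Indeed, telescoping gives $m^2$ terms, each containing one factor $f_i-\tilde f_i$ and one factor $g_j-\tilde g_j$. Factor these as $u_1u_2$ and $v_1v_2$, with $|u_1|=|u_2|$ and $|v_1|=|v_2|$. By cyclicity, the trace is bounded by a product $\|u_2Xv_1\|_2\|v_2X'u_1\|_2$, to which (6) applies. The volume term is $O(L^ds\sigma)$.

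**Step 2: blow-up at fixed $\mu$.** Let $z,\zeta\in(\mathbb R^d)^{m-1}$ and $z_m=\zeta_m=0$. For smooth $a$, all of whose derivatives grow at most quadratically, define the oscillatory integral
$$\langle a\rangle_\mu=\Big(\frac\mu{2\pi}\Big)^{(m-1)d}\iint a(z,\zeta)\exp\Big(i\mu\sum_{j<m}\zeta_j\cdot(z_j-z_{j+1})\Big)dz\,d\zeta .$$
The phase is a nondegenerate quadratic form, so repeated integration by parts makes the integral absolutely convergent. Hence $\langle\cdot\rangle_\mu$ is bounded on bounded families of amplitudes, and it is continuous under $C^\infty_{\rm loc}$ convergence within such families. By Fourier inversion, $\langle a\rangle_\mu=a(0)$ if $a$ depends only on $z$ or only on $\zeta$.

Let $\mathcal E$ be the space of smooth functions that vanish at $0$ and have bounded derivatives of every positive order. For $I,J\in\mathcal E$ put $\Psi_\mu(I,J)=\frac\mu{2\pi}\langle I(z)J(\zeta)\rangle_\mu$. Define
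$$I_s(z)=\frac1s\int\Big[\prod_jf_j^s(x+sz_j)-\prod_jf_j^s(x)\Big]dx,$$
and define $J_\sigma$ in the same way from $\mathbf g$. By (5), both families are bounded in $\mathcal E$. Put $F_L(s,\sigma)=(L/2\pi)^{1-d}\Phi_L(\mathbf f^s,\mathbf g^\sigma)$.

For $s,\sigma>0$, the trace in $\Phi_L(\mathbf f^s,\mathbf g^\sigma)$ equals
$$\Big(\frac L{2\pi}\Big)^{md}\int\prod_{j=1}^mf_j^s(x_j)g_j^\sigma(\xi_j)e^{iL\xi_j\cdot(x_j-x_{j+1})}\,dx_j\,d\xi_j,\qquad x_{m+1}=x_1 .$$
Substituting $x_j=x+sz_j$ and $\xi_j=\xi+\sigma\zeta_j$, and using the Fourier inversion property, we get
$$F_L(s,\sigma)=\Psi_{Ls\sigma}(I_s,J_\sigma). \tag{8}$$

To find the limit of $I_s$, write
$$\nabla_{z_j}I_s(z)=\int\Big[\int\rho(u)\prod_{i\ne j}f_i^s\big(y+s(u+z_i-z_j)\big)\,du\Big]\nabla f_j(dy). \tag{9}$$
Given jump data $\mathbf a$, let $\alpha_j$ be the convolution of the one-dimensional Gaussian with the step function equal to $a_j^\pm$ on $\mathbb R_\pm$. Put
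$$I_{\mathbf a}(t)=\int_{\mathbb R}\Big[\prod_j\alpha_j(u+t_j)-\prod_j\alpha_j(u)\Big]du,\qquad t\in\mathbb R^{m-1},\ t_m=0.$$
For bounded $\mathbf a$, every $\mathcal E$-seminorm of $I_{\mathbf a}$ is $O(|\mathbf a^+-\mathbf a^-|)$.

At a jump point $y$ with data $\mathbf a$, (F1) gives $f_i^s(y+sw)\to\alpha_i(\nu\cdot w)$. At $|\nabla\mathbf f|$-almost every other point the limit is independent of $w$. Dominated convergence in (9) therefore gives
$$I_s(z)\to I_0(z)=\lambda(z)+\int_{\Sigma_{\mathbf f}}I_{\mathbf f^\pm(y)}(\nu(y)\cdot z)\,dS(y)\qquad(s\to0),$$
where $\lambda$ is linear and $\nu\cdot z=(\nu\cdot z_j)_j$. Since $I_s$ is bounded in $\mathcal E$, the convergence holds in $C^\infty_{\rm loc}$. Likewise $J_\sigma\to J_0$. Put $\phi(\mu)=\Psi_\mu(I_0,J_0)$.

**Step 3: summing over scales.** Fix $\mu\in(0,1]$ and let $\sigma=\mu/(Ls)$. By (7) and (8),
$$F_L(s/2,0)-F_L(s,0)=\Psi_{\mu/2}(I_{s/2},J_\sigma)-\Psi_\mu(I_s,J_\sigma)+O(\mu^\kappa). \tag{10}$$
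Taking $\mu=1$ shows that the left side is bounded uniformly in $s$ and $L$. As $s\to0$ and $Ls\to\infty$, each of its limit points lies within $C\mu^\kappa$ of $\phi(\mu/2)-\phi(\mu)$, for every $\mu$. Hence
$$\omega=\lim_{\mu\to0}\,[\phi(\mu/2)-\phi(\mu)]$$
exists, and the left side of (10) tends to $\omega$ as $s\to0$ and $Ls\to\infty$.

Let $k_*=\lceil\log_2L\rceil$. Estimate (7) with $\tilde{\mathbf g}=0$ and $\sigma=1$ gives $F_L(0,0)-F_L(2^{-k_*},0)=O(1)$. With $\tilde{\mathbf f}=0$ and $s=1$, it gives $F_L(1,0)-F_L(1,1/L)=O(1)$. Moreover $F_L(1,1/L)=O(1)$ by (8). Summing (10) over $s=2^{-k}$, $0\le k<k_*$, proves the uniform bound in the proposition, and also
$$F_L(0,0)=\omega\log_2L+o(\log L).$$

**Step 4: computing $\omega$.** If $I$ or $J$ is linear, one integration by parts shows that $\Psi_\mu(I,J)$ is independent of $\mu$. So the linear parts of $I_0$ and $J_0$ do not contribute to $\omega$.

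Let $\phi_1(\mu;\mathbf a,\mathbf b)=\Psi_\mu(I_{\mathbf a},I_{\mathbf b})$, computed in dimension one. For unit vectors with $c=\nu\cdot\nu'>0$, substitute
$$z_j=t_j\nu'/c+z_j',\qquad\zeta_j=t_j'\nu/c+\zeta_j',\qquad z_j'\perp\nu,\quad\zeta_j'\perp\nu'.$$
Then $\nu\cdot z_j=t_j$, $\nu'\cdot\zeta_j=t_j'$, and $\zeta_j\cdot z_k=t_j't_k/c+\zeta_j'\cdot z_k'$. Integration over $z',\zeta'$ gives a constant, which is fixed by $\langle1\rangle_\mu=1$. Thus
$$\Psi_\mu\big(I_{\mathbf a}(\nu\cdot z),I_{\mathbf b}(\nu'\cdot\zeta)\big)=c\,\phi_1(\mu/c;\mathbf a,\mathbf b).$$
If $c=0$, take $\nu,\nu'$ as coordinate vectors. The oscillatory integral then factorises as $I_{\mathbf a}(0)I_{\mathbf b}(0)=0$. With $\delta(\mu;\cdot)=\phi_1(\mu/2;\cdot)-\phi_1(\mu;\cdot)$ and $c=\nu_{\mathbf f}\cdot\nu_{\mathbf g}$, we obtain
$$\phi(\mu/2)-\phi(\mu)=\iint_{\{c>0\}}c\,\delta(\mu/c;\mathbf f^\pm,\mathbf g^\pm)\,dS\,dS. \tag{11}$$

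Apply this in $d=1$ to functions with a single jump. Step 3 shows that $\delta(\mu;\mathbf a,\mathbf b)$ has a limit as $\mu\to0$, and we define $\Theta_m(\mathbf a,\mathbf b)\log2$ to be that limit. The identity
$$\Psi_\mu(I,J)=\Psi_1\big(\sqrt\mu\,I(\cdot/\sqrt\mu),\sqrt\mu\,J(\cdot/\sqrt\mu)\big)$$
shows that $\delta$ is continuous in $\mu$ and bounded for $\mu\ge1$. Hence it is bounded on $(0,\infty)$.

Finally, $\delta$ is multilinear and vanishes if $\mathbf a^+=\mathbf a^-$ or $\mathbf b^+=\mathbf b^-$. Expanding each pair in the basis $(1,1),(0,1)$ gives $|\delta|\le C|\mathbf a^+-\mathbf a^-||\mathbf b^+-\mathbf b^-|$ for bounded data, uniformly in $\mu$. By (F1), dominated convergence applies in (11), which finishes the proof. ∎

**Lemma 4.** *If $a_j=(0,c_j)$ for all $j$, or $a_j=(c_j,0)$ for all $j$, then*
$$\Theta_m(\mathbf a,\mathbf b)=\Big(\prod_jc_j\Big)\,\mathfrak I\Big[\prod_j\big(tb_j^++(1-t)b_j^-\big)\Big].$$

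*Proof.* By multilinearity, assume that all $c_j=1$, that $k$ of the $b_j$ equal $(0,1)$, and that the others equal $(1,1)$. We must show $\Theta_m=\mathfrak I[t^k]$. Both sides vanish if $k=0$.

Let $k\ge1$ and $d=1$. Choose $\chi,\tilde\chi\in C_c^\infty$ with $\chi=1$ near $0$ and $\tilde\chi\chi=\chi$. Realise the data by $f_j=f=\chi1_{\mathbb R_\pm}$, and by $g_j=g=\chi1_{\mathbb R_+}$ or $g_j=\tilde\chi$.

The commutator $[\tilde\chi(\hat\xi),1_{(y,\infty)}(x)]$ consists of two Hankel operators with Schwartz kernels. Its trace norm is finite, and independent of $y$ and $L$ by translation and dilation. Integrating against $f'(dy)$ gives $\|[\tilde\chi(\hat\xi),f]\|_1=O(1)$. We may therefore move each $\tilde\chi(\hat\xi)$ until it is absorbed by a factor $g(\hat\xi)$.

Up to $O(1)$, the trace becomes $\operatorname{Tr}\prod_{i=1}^kf(x)^{n_i}g(\hat\xi)$ with all $n_i\ge1$. For $k=1$ this is exactly the volume term, and $\mathfrak I[t]=0$. For $k\ge2$, the powers of $f$ have the same jump data as $f$, so we are reduced to the case $m=k$.

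The trace $\operatorname{Tr}(f(x)g(\hat\xi))^k$ is unchanged by reflecting $g$ (transposition), and by reflecting both functions (parity). So the four pairs of endpoints in (F4) contribute equally in Proposition 3. Each therefore contributes $\mathfrak I[t^k]$. ∎

## 3. Proof of Theorem 1(b) and (c)

### 3.1 Reductions

As $\Gamma$ is bounded, we may cut off $A_1$ in $\xi$ without changing $D_L$. All cut-offs in this section take values in $[0,1]$. The kernels of $\operatorname{Op}(A_j)$ are then bounded by $C_kL^d(1+L|x-y|)^{-k}$ for every $k$. For symbols compactly supported in $x$, the same bound holds in the momentum representation.

The translation bound in (F1) now gives, for $A\in C_c^\infty(\mathbb R^{2d})$ and $\chi\in C_c^\infty(\mathbb R^d)$,
$$\|[P,\operatorname{Op}(A)]\|_2^2+\|[Q,\operatorname{Op}(A)]\|_2^2+\|[Q,\chi(x)]\|_2^2=O(L^{d-1}). \tag{12}$$
Proposition 3 with $m=2$ gives
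$$\|[P,Q]\|_2^2=O(N_L). \tag{13}$$

Choose $\chi,\tilde\chi\in C_c^\infty$ with $\chi=1$ near $\overline\Lambda$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. The operator $Z=(1-\tilde\chi(x))\operatorname{Op}(A_j)$ satisfies $\chi Z=0$ and $\|Z\chi\|_2=O(L^{-\infty})$. Hence
$$PQ_jZQ_jP=P[\chi,Q_j]Z\big(\chi Q_j+[Q_j,\chi]\big)P$$
has trace norm $O(L^{d-1})$. With this error in $D_L$, and no change in $\mathfrak W_0$ or $\mathfrak W_1$, we may take $A_j\in C_c^\infty(\mathbb R^{2d})$.

### 3.2 Polynomials

Let $\tilde D_L=\sum_jP\operatorname{Op}(A_j)Q_jP$ and $Z=P\sum_{i<m}D_L^i\tilde D_L^{m-1-i}P$. By (12) and (13), $\|[Z,Q]\|_2^2=O(N_L)$. Therefore
$$\operatorname{Tr}(\tilde D_L^m-D_L^m)=\sum_j\operatorname{Tr}\big[Q_j^\perp\operatorname{Op}(A_j)Q_j\cdot Q_jZQ_j^\perp\big]=O\big(L^{d-1}\sqrt{\log L}\big).$$

Expand $A_j$ in a Fourier series in $x$ on a large cube. This gives
$$\tilde D_L=\sum_kf_k(x)A^{(k)}(\hat\xi)P,\qquad f_k=1_\Lambda e^{ik\cdot x},\qquad A^{(k)}=A_1^{(k)}1_\Gamma+A_2^{(k)}1_{\Gamma^c}.$$
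Here $\|f_k\|_{\mathcal V}=O(1+|k|)$, and the $\mathcal V$-norms of the entries of $A^{(k)}$ decrease rapidly in $k$.

For $m\ge2$, expand $\operatorname{Tr}\tilde D_L^m$ in the Fourier and matrix indices. Apply Proposition 3 and Lemma 4 to each term. Orientation is irrelevant because $\mathfrak I$ is invariant under $t\mapsto1-t$. The uniform bound in Proposition 3 allows us to sum the limits, so
$$\operatorname{Tr}D_L^m=L^d\mathfrak W_0(z^m)+N_L\mathfrak W_1(z^m)+o(N_L). \tag{14}$$
For $m=1$, $\operatorname{Tr}\tilde D_L$ is exactly the volume term, so (14) holds as well.

### 3.3 A dilation

Let $W:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ be the isometric coherent state transform,
$$Wu(y,\eta)=(L/2\pi)^{d/2}(L/\pi)^{d/4}\int e^{-iL\eta\cdot x-L|x-y|^2/2}u(x)\,dx .$$
Then $W^*AW=\operatorname{Op}(A*k_L)$, where
$$k_L(x,\xi)=2^{d/2}(L/2\pi)^de^{-L(|x|^2+|\xi|^2)/2-iLx\cdot\xi}$$
is even and has integral one. Thus $L(A*k_L-A)$ is bounded in $C_b^\infty$, and it is bounded in Schwartz space if $A\in C_c^\infty$. It follows that $W^*AW-\operatorname{Op}(A)$ has norm $O(1/L)$, and trace norm $O(L^{d-1})$ if $A\in C_c^\infty$.

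Put $a=\max_j\sup\|A_j\|$ for the original symbols, and assume $a>0$. Then $\limsup\|D_L\|\le a$, also before the cut-offs.

Define an isometry on $\operatorname{Ran}P$ by $Vu=(WQ_1u,WQ_2u)$. Let $M$ be multiplication by $A_1\oplus A_2$, and let $T=V^*MV$. Then $\|T\|\le a$ and $\|D_L-T\|_1=O(L^{d-1})$. In case (b), $T$ is self-adjoint, so also $\|G_L-T\|_1=O(L^{d-1})$.

It therefore suffices to prove (b) and (c) for $T$. In (c) this follows from the power series. In (b) it follows from $|\operatorname{Tr}(h(X)-h(Y))|\le\|h'\|_\infty\|X-Y\|_1$, with the supremum taken over an interval containing both spectra.

The kernel of $WW^*$ has modulus $(L/2\pi)^de^{-L|w-w'|^2/4}$, so $\|[A_j,WW^*]\|_2^2=O(L^{d-1})$. Hence $A_jW-W\operatorname{Op}(A_j)$ and $W^*A_j-\operatorname{Op}(A_j)W^*$ satisfy the same Hilbert–Schmidt bound. By (12) and (13), the $j$-th components of $MV$ and $VT$ both equal $WQ_j\operatorname{Op}(A_j)P$, up to Hilbert–Schmidt errors $O(N_L^{1/2})$. The same argument applies to $M^*$. Consequently
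$$\|[M,VV^*]\|_2^2=O(N_L),\qquad\|[A_j,WQW^*]\|_2^2=O(L^{d-1}). \tag{15}$$

### 3.4 A uniform remainder bound

In case (b) put $\Vert h\Vert_*=\|h\|_{C^2[-a,a]}$. In case (c) consider monomials $h=z^m$, and put $\Vert h\Vert_*=m^2a^m$. We claim that
$$|\operatorname{Tr}h(T)-L^d\mathfrak W_0(h)|\le C\Vert h\Vert_*N_L,\qquad|\mathfrak W_1(h)|\le C\Vert h\Vert_* . \tag{16}$$
Given (14), part (b) then follows by polynomial approximation in $C^2$. Part (c) follows by dominated convergence in the Taylor series.

To prove (16) we use the inequality $\|h(X)Y-Yh(X')\|_2\le\operatorname{Lip}(h)\|XY-YX'\|_2$ for self-adjoint $X,X'$ [Ki]. For powers, the Leibniz rule replaces it.

*First*, we have
$$|\operatorname{Tr}(h(T)-V^*h(M)V)|\le C\Vert h\Vert_*\|[M,VV^*]\|_2^2 .$$
In case (b) this is the argument of Laptev and Safarov [LS]. If $e$ is a normalised eigenvector of $T$ with eigenvalue $\lambda$, the spectral measure of $M$ in the state $Ve$ has mean $\lambda$ and variance $\|(1-VV^*)MVe\|^2$. Apply Taylor's formula and sum over an eigenbasis. In case (c), iterate the identity
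$$V^*M^mV-V^*M^{m-1}V\,T=V^*M^{m-1}(1-VV^*)MV,$$
whose right side has trace norm at most $(m-1)a^{m-2}\|[M,VV^*]\|_2^2$.

*Second*, let $B_j=W^*h(A_j)W$, which is trace class. Then
$$\operatorname{Tr}V^*h(M)V=\sum_j\operatorname{Tr}B_jQ_jP-\sum_j\operatorname{Tr}\big[Q_j^\perp B_jQ_j\cdot Q_jPQ_j^\perp\big].$$
Since $[B_j,Q]=W^*[h(A_j),WQW^*]W$, the last sum is $O(\Vert h\Vert_*N_L)$ by (13) and (15).

*Third*, with $b_j=\operatorname{tr}h(A_j)$,
$$\operatorname{Tr}B_jQ_jP=(L/2\pi)^d\int_{\Lambda\times\Gamma_j}b_j*k_L .$$
The function $b_j$ is supported in a fixed compact set. Its gradient $\operatorname{tr}(h'(A_j)\nabla A_j)$ has Lipschitz constant $O(\Vert h\Vert_*)$. Hence $\|b_j*k_L-b_j\|_1\le C\Vert h\Vert_*/L$.

These three estimates give the first bound in (16). The second follows from $|\mathfrak I[w]|\le\operatorname{Lip}(w')/(8\pi^2)$. ∎

## 4. Schatten estimates

As in [S2], we combine (4) with a dyadic decomposition. The additional ingredients are the isoperimetric inequality (3) and almost orthogonality between scales.

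Let $\lambda R$ denote the concentric dilate of a cube $R$. For $0<q<1$, call a bounded set $E$ *$q$-regular* if
$$\sum_{R\in\mathcal Q_r}\theta_E(\lambda R)^q\le C\lambda^dr^{1-d}\qquad(0<r\le1\le\lambda).$$
By (3), sets of finite perimeter are $q$-regular for $q\ge1-1/d$. If $\partial E$ has finite upper Minkowski content, it meets $O(r^{1-d})$ closed cubes of $\mathcal Q_r$. In that case $E$ is $q$-regular for every $q$.

**Lemma 5.** *Let $E$ be $q$-regular, let $\psi$ be a Schwartz function, and let $r\le1$. Then*
$$[1_E*\psi_r]_{q,r}\le Cr^{1-d}\ \text{ if }\textstyle\int\psi=0,\qquad[1_E-1_E*\psi_r]_{2q,r}\le Cr^{1-d}\ \text{ if }\int\psi=1 .$$

*Proof.* For $R\in\mathcal Q_r$ put
$$\vartheta_R=r^{-2d}\int_R\int_{\mathbb R^d}\frac{|1_E(x)-1_E(y)|}{(1+|x-y|/r)^K}\,dy\,dx\le C\sum_{k\ge0}2^{k(2d-K)}\theta_E(2^kR).$$
For large $K$, regularity gives $\sum_R\vartheta_R^q\le Cr^{1-d}$.

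If $\int\psi=0$, then $1_E*\psi_r(x')=\int\psi_r(x'-y)(1_E(y)-1_E(x))\,dy$ for every $x$. Averaging over $x\in R$ gives $\sup_R|1_E*\psi_r|\le C\vartheta_R$.

If $\int\psi=1$, the function $|1_E-1_E*\psi_r|$ is bounded, and its mean over $R$ is at most $C\vartheta_R$. The same therefore holds for the mean of its square. ∎

**Proposition 6.** *Let $0<q<1$.*

**(i)** *If $\Lambda$ and $\Gamma$ are $q$-regular, then $\|PQP^\perp\|_{2q}^{2q}=O(N_L)$.*

**(ii)** *If $q\ge1-1/d$, then $PQP^\perp=Y'+Y''$ with $\|Y'\|_q^q=O(N_L)$ and $\|Y''\|_{2q}^{2q}=o(N_L)$.*

*Proof.* In both cases the sets are $q$-regular. For $0\le l\le l_*=\lfloor\log_2L\rfloor$ put $s_l=2^l/L$ and $\sigma_l=2^{-l}$. Choose a Schwartz function $\psi$ such that $\int\psi(\xi)e^{iz\cdot\xi}d\xi$ equals $1$ for $|z|\le1/2$ and $0$ for $|z|\ge1$. Put $g_l=1_\Gamma*\psi_{\sigma_l}$, $v_0=g_0$, and $v_l=g_l-g_{l-1}$ for $l\ge1$.

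By (4) and Lemma 5,
$$\|P(1_\Gamma-g_{l_*})(\hat\xi)\|_{2q}^{2q}=O(L^{d-1}). \tag{17}$$

The kernel of $v_l(\hat\xi)$ is supported in $|x-y|\le s_l$, and for $l\ge1$ also in $|x-y|\ge s_l/4$. Thus
$$Pg_{l_*}(\hat\xi)P^\perp=\sum_l\sum_{R\in\mathcal Q_{s_l}}Y_{l,R},\qquad Y_{l,R}=1_{R\cap\Lambda}\,v_l(\hat\xi)\,1_{3R\setminus\Lambda}.$$
For $p\in\{q,2q\}$ we have $[v_l]_{p,\sigma_l}\le C\sigma_l^{1-d}$. For $l\ge1$ this follows from Lemma 5 and the uniform boundedness of $v_l$. For $l=0$ it holds because $v_0$ is a Schwartz function. Applying (4) with the smaller of the two spatial sets gives
$$\|Y_{l,R}\|_p^p\le C\,\theta_\Lambda(3R)^{p/2}\sigma_l^{1-d},\qquad p\in\{q,2q\}. \tag{18}$$

Next, for every family $\mathcal F$ of pairs $(l,R)$ and every $0<p\le2$,
$$\Big\|\sum_{\mathcal F}Y_{l,R}\Big\|_p^p\le C\sum_{\mathcal F}\|Y_{l,R}\|_p^p . \tag{19}$$
For $p\le1$ this is subadditivity. For $p>1$, choose $\beta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on $1/4\le|z|\le1$. For $l\ge1$, let $\mathcal M_l$ multiply integral kernels by $\beta((x-y)/s_l)$, and let $\mathcal M_0$ be the identity. Consider the linear map
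$$(Z_{l,R})\mapsto\sum_{l,R}\mathcal M_l(1_RZ_{l,R}).$$
It is bounded from $\ell^1(S_1)$ to $S_1$, because $\mathcal M_l$ is an integral of unitary conjugations against $\hat\beta\in L^1$. It is bounded from $\ell^2(S_2)$ to $S_2$, because the resulting kernels have boundedly overlapping supports. Both bounds are independent of $L$. Complex interpolation gives (19), since $\mathcal M_l(1_RY_{l,R})=Y_{l,R}$.

For $p=2q$, the sum of (18) over $R$ is $O(s_l^{1-d}\sigma_l^{1-d})=O(L^{d-1})$. Together with (17) and (19), this proves (i).

For (ii), let $E_s$ be the set of points $y$ for which $|\Lambda\cap B(y,s)|/|B(y,s)|\notin[\frac14,\frac34]$. This ratio tends to $\frac12$ at every jump point of $1_\Lambda$. Hence $e(s):=|\nabla1_\Lambda|(E_s)\to0$ as $s\to0$.

Call $R\in\mathcal Q_s$ *good* if $3R\not\subset E_s$. A good cube has $\theta_\Lambda(5R)\ge c>0$, so there are $O(s^{1-d})$ of them. Let $Y'$ be the sum of the $Y_{l,R}$ over good cubes. Then (18) and (19) with $p=q$ give $\|Y'\|_q^q=O(N_L)$.

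For the remaining cubes, (3) gives $\sum\theta_\Lambda(3R)^q\le Cs^{1-d}e(s)$. Using $p=2q$ and (17), we conclude that
$$\|PQP^\perp-Y'\|_{2q}^{2q}\le CL^{d-1}\Big(1+\sum_le(s_l)\Big)=o(N_L).\qquad∎$$

**Lemma 7.** *Let $\Lambda$ be $q$-regular, let $\Omega$ be bounded, and let $a\in C^\infty(\mathbb R^d)$ be bounded. Then*
$$\|1_\Omega(\hat\xi)[P,a(\hat\xi)]1_\Omega(\hat\xi)\|_q^q=O(L^{d-1}).$$

*Proof.* Write $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$. In the momentum representation, multiplication by $f$ has kernel $(L/2\pi)^d\hat f(L(\xi-\eta))$. Choose a Schwartz function $\psi$ with $\hat\psi=1$ on $\Omega-\Omega$. We may then replace $1_\Lambda$ by $f=1_\Lambda*\psi_{1/L}$.

On $\Omega\times\Omega$, Taylor's formula followed by a Fourier expansion gives
$$a(\xi)-a(\eta)=\sum_{j=1}^d(\xi_j-\eta_j)\sum_{k,k'}c_{jkk'}e^{ik\cdot\xi}e^{ik'\cdot\eta},$$
with rapidly decreasing coefficients. Multiplying the kernel by $\xi_j-\eta_j$ replaces $f$ by $-iL^{-1}\partial_jf=-i\,1_\Lambda*(\partial_j\psi)_{1/L}$. Now apply subadditivity, (4) with $s=1/L$ and $\sigma=1$, and Lemma 5. ∎

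## 5. Proof of Theorem 1(a)

The perturbation estimate below needs errors in $S_\gamma$, whereas Proposition 6 controls commutators only in $S_{2\gamma}$. We bridge this gap by replacing $P$ with a nearby projection, chosen so that all errors are quadratic.

### 5.1 A perturbation estimate

For a compact operator $Z$ with singular values $s_k(Z)$, put
$$\tau_{p,\varepsilon}(Z)=\sum_k\min(s_k(Z),\varepsilon)^p .$$
The next lemma is an endpoint variant of [S4, Theorem 2.4]. Its proof combines a frequency decomposition, as in [AP], with a reduction to rank one, as in [HS].

**Lemma 8.** *Let $h\in\mathcal B_\gamma$ have compact support, with $h(0)=0$. For each $\varepsilon\in(0,1)$ there is a function $r_\varepsilon$ such that $h-r_\varepsilon\in C^\infty$, $r_\varepsilon(0)=0$, $\|r_\varepsilon\|_\infty\le C\varepsilon^\gamma$, and*
$$\|r_\varepsilon(X)-r_\varepsilon(Y)\|_1\le C\,\tau_{\gamma,\varepsilon}(X-Y) \tag{20}$$
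*for all bounded self-adjoint $X,Y$ with compact difference. The constant depends only on $h$ and $\gamma$.*

*Proof.* Choose $\varphi$ with $\hat\varphi\in C_c^\infty(-1,1)$ and $\hat\varphi=1$ near $0$. Put $u_k=h*(\varphi_{2^{-k}}-\varphi_{2^{1-k}})$. We can write $\varphi-\varphi_2=\beta'$ with $\beta$ a Schwartz function of integral zero. Then $u_k=2^{-k}h'*\beta_{2^{-k}}$, and the definition of $\mathcal B_\gamma$ gives
$$\|u_k\|_1\le C2^{-k(1+\gamma)}.$$
Since $\hat u_k\in C_c^\infty(-2^k,2^k)$, the function $u_k$ is entire and decreases rapidly in horizontal strips. Bernstein's inequalities give $\|u_k\|_\infty\le C2^{-k\gamma}$ and $\|u_k(\cdot\pm i2^{-k})\|_1\le C\|u_k\|_1$. Set
$$r_\varepsilon=\sum_{2^{-k}\le\varepsilon}(u_k-u_k(0)).$$
Only (20) remains to be checked.

Suppose that $X-Y$ has rank one and norm $s$. For $|\operatorname{Im}z|=2^{-k}$, the operator $(X-z)^{-1}-(Y-z)^{-1}$ has rank one and norm at most $\min(2^{k+1},4^ks)$. Cauchy's formula on these two lines gives
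$$\|u_k(X)-u_k(Y)\|_1\le C2^{-k\gamma}\min(1,2^ks).$$
Since $0<\gamma<1$, the sum over $2^{-k}\le\varepsilon$ is at most $C\min(s,\varepsilon)^\gamma$.

In general, add the rank-one terms of the spectral decomposition of $X-Y$ one at a time. The partial sums converge in norm, and the trace norm is lower semicontinuous. ∎

### 5.2 Negligible families

Let $\mathcal K_p$ consist of the norm-bounded families $(Z_L)$ in $S_p$ with
$$\lim_{\varepsilon\to0}\limsup_{L\to\infty}\tau_{p,\varepsilon}(Z_L)/N_L=0 .$$
We have $s_{2k-1}(Z+Z')\le s_k(Z)+s_k(Z')$ and $s_{2k-1}(ZZ')\le s_k(Z)s_k(Z')$. Therefore $\mathcal K_p$ is a two-sided $*$-ideal among the norm-bounded families, and
$$\mathcal K_{2\gamma}\mathcal K_{2\gamma}\subset\mathcal K_\gamma\subset\mathcal K_{2\gamma}.$$
Also, $0\le Z\le Z'\in\mathcal K_p$ implies $Z\in\mathcal K_p$. We write $Z\equiv Z'$ if $Z-Z'\in\mathcal K_\gamma$.

Under either hypothesis of Theorem 1(a),
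$$[P,Q]\in\mathcal K_{2\gamma}. \tag{21}$$
To see this, use
$$\tau_{2\gamma,\varepsilon}(Y'+Y'')\le C\varepsilon^\gamma\|Y'\|_\gamma^\gamma+C\|Y''\|_{2\gamma}^{2\gamma}.$$
If $\gamma\ge1-1/d$, apply Proposition 6(ii) with $q=\gamma$. Under the Minkowski hypothesis, apply Proposition 6(i) with $q=\gamma/2$ and take $Y''=0$.

### 5.3 Replacing the projection

Let $\Omega$ be a ball containing $\Gamma$ and $\operatorname{supp}A_2$. Let $E_1,E_2,E_3$ be the Fourier projections onto $\Gamma$, $\Omega\setminus\Gamma$ and $\Omega^c$. Then
$$G_L=PXP,\qquad X=A_1(\hat\xi)E_1+A_2(\hat\xi)E_2 .$$
Applying (21) to $\Gamma$ and to $\Omega$ gives $[P,E_j]\in\mathcal K_{2\gamma}$ for $j=1,2,3$.

Put $S=\sum_jE_jPE_j$. Then $0\le S\le1$, and
$$S-P=\sum_jE_j[P,E_j]\in\mathcal K_{2\gamma},\qquad S-S^2=\sum_jE_jPE_j^\perp PE_j\equiv0 .$$
Lemma 7, applied entrywise with $q=\gamma$, gives
$$[S,X]=\sum_{j=1}^2E_j[P,A_j(\hat\xi)]E_j\equiv0 .$$

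Let $\Pi=1_{(1/2,1]}(S)$. Since $|\Pi-S|\le2(S-S^2)$, we obtain
$$\Pi\equiv S,\qquad[\Pi,X]\equiv0,\qquad\Pi-P\in\mathcal K_{2\gamma}.$$
In particular $P-P\Pi P=P(P-\Pi)^2\equiv0$, and likewise $\Pi P\Pi\equiv\Pi$.

Let $\Pi P=U|\Pi P|$ be the polar decomposition. We have $U-\Pi P=U(P-|\Pi P|)$ and $0\le P-|\Pi P|\le P-P\Pi P$. Hence $U\equiv\Pi P$, and the projection $\Pi_0=UU^*$ satisfies $\Pi_0\equiv\Pi P\Pi\equiv\Pi$.

Furthermore, $\Pi X\Pi^\perp\equiv0$ and $\Pi^\perp P\in\mathcal K_{2\gamma}$. Decomposing $X$ into blocks with respect to $\Pi$ therefore gives $PXP\equiv P\Pi X\Pi P$. With $X_0=\Pi_0X\Pi_0+\Pi_0^\perp X\Pi_0^\perp$, we have shown that
$$G_L\equiv U^*XU=U^*X_0U,\qquad X_0\equiv X,\qquad\Pi_0\equiv S. \tag{22}$$

### 5.4 Conclusion

We may assume that $h$ has compact support. Let $r=r_\varepsilon$ be given by Lemma 8. By (4), $G_L\in S_\gamma$, so $r(G_L)$ is trace class by (20).

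Since $r(X)E_3=0$, the operator $r(X)P$ is trace class by (4). As $r(X)$ commutes with each $E_j$, so is $r(X)S$, and
$$\operatorname{Tr}r(X)S=\operatorname{Tr}r(X)P=L^d\mathfrak W_0(r).$$
By (22), $r(X)\Pi_0$ is trace class too, and $\operatorname{Tr}U^*r(X)U=\operatorname{Tr}r(X)\Pi_0$. Finally, $r(U^*X_0U)=U^*r(X_0)U$, because $X_0$ commutes with $UU^*$ and $r(0)=0$. Two applications of (20) now give
$$|\operatorname{Tr}r(G_L)-L^d\mathfrak W_0(r)|\le C\tau_{\gamma,\varepsilon}(G_L-U^*X_0U)+C\tau_{\gamma,\varepsilon}(X_0-X)+C\varepsilon^\gamma\|\Pi_0-S\|_1 .$$
The last term is at most $C\tau_{\gamma,\varepsilon}(\Pi_0-S)$, since $\varepsilon^\gamma s\le\min(s,\varepsilon)^\gamma$ for $s\le1$. By (22),
$$\lim_{\varepsilon\to0}\limsup_{L\to\infty}\frac{|\operatorname{Tr}r_\varepsilon(G_L)-L^d\mathfrak W_0(r_\varepsilon)|}{N_L}=0. \tag{23}$$

By (20) for matrices, the function $w(t)=\operatorname{tr}r_\varepsilon(tA_1+(1-t)A_2)$ satisfies $|w(t)-w(t')|\le C\min(|t-t'|,\varepsilon)^\gamma$, uniformly in $\xi$. Hence
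$$|\mathfrak W_1(r_\varepsilon)|\le C\int_0^1\min(t,\varepsilon)^\gamma\,\frac{dt}t\longrightarrow0\qquad(\varepsilon\to0). \tag{24}$$
Part (b) gives (1) for the smooth function $h-r_\varepsilon$. Together with (23) and (24), this proves (1) for $h$. ∎

## 6. Proof of Theorem 2

### Part (i)

For $k\ge d$, choose pairwise disjoint cubes $R_k$ in a bounded region, with side $a_k=2^{-k}\lceil2^kk^{-2}\rceil\asymp k^{-2}$. Divide $R_k$ into cells of side $2^{-k}$. In each cell take the concentric open cube of side $\varepsilon_k2^{-k}$, where $\varepsilon_k=2^{-k/(d-1)}$. Let $\Lambda_k$ be the union of these small cubes, and let $\Lambda=\bigcup_k\Lambda_k$. The perimeter of $\Lambda_k$ is
$$2d\,(2^ka_k)^d(\varepsilon_k2^{-k})^{d-1}=2d\,a_k^d,$$
so $\Lambda$ has finite perimeter.

Since $|\Gamma|>0$, there are $c,\delta>0$ such that the kernel of $Q$ has modulus at least $cL^d$ for $|x-y|\le\delta\sqrt d/L$. Given a large $L$, choose $k$ with $\delta/2<L2^{-k}\le\delta$, and put $Y=1_{R_k\setminus\Lambda_k}Q1_{\Lambda_k}$. Integrating over pairs of points in the same cell gives
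$$\|Y\|_2^2\ge cL^da_k^d\varepsilon_k^d .$$

Choose $\chi\in C_c^\infty$ with $\chi\ge1_\Gamma$. The set $\Lambda_k$ fills a fraction $\varepsilon_k^d$ of each cell, and the cells have side comparable to $1/L$. Schur's test therefore gives
$$\|Y\|^2\le\|1_{\Lambda_k}\chi(\hat\xi)1_{\Lambda_k}\|\le C\varepsilon_k^d .$$
Since $h_\alpha(t)\ge c(t-t^2)^\alpha$ on $[0,1]$,
$$\operatorname{Tr}h_\alpha(PQP)\ge c\|P^\perp QP\|_{2\alpha}^{2\alpha}\ge c\|Y\|_{2\alpha}^{2\alpha}\ge c\|Y\|_2^2\|Y\|^{2\alpha-2}\ge cL^da_k^d\varepsilon_k^{d\alpha}.$$
This is the stated bound. Its power of $L$ exceeds $d-1$ exactly when $\alpha<1-1/d$. ∎

### Part (ii)

For a parameter $K\ge1$ put
$$v=\begin{pmatrix}\sin\xi_1&e^{-iKx_1}\cos\xi_1\\e^{iKx_1}\cos\xi_1&-\sin\xi_1\end{pmatrix},\qquad A_1=\tfrac12(1+v).$$
Then $A_1$ is a rank-one orthogonal projection, so $\operatorname{tr}h_\alpha(tA_1)=h_\alpha(t)$. Hence $\mathfrak W_0(h_\alpha)=0$, and $\mathfrak W_1(h_\alpha)$ is independent of $K$.

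Let $H=\operatorname{Re}\operatorname{Op}(A_1)$, so that $G_L=PQHQP$. Let $\operatorname{Op}^w$ denote Weyl quantisation. The first correction in passing from left to Weyl quantisation is anti-Hermitian, so $H=\operatorname{Op}^w(A_1)+O(L^{-2})$ in norm. A direct calculation gives $[\partial_{\xi_1}v,\partial_{x_1}v]=-2iKv\cos\xi_1$. The composition formula then yields
$$H-H^2=\frac K{4L}\operatorname{Op}^w(v\cos\xi_1)+O(L^{-2}).$$

Let $0\le\chi\le1$ be smooth, compactly supported in the open unit ball, and equal to $1$ on the ball $B_{1/2}$ of radius $\frac12$. Put $Z=\chi(x)\chi(\hat\xi)$. By pseudolocality, $P^\perp H^jZ$ and $Q^\perp H^jZ$ have norm $O(L^{-\infty})$ for $j=0,1,2$. Therefore
$$Z^*(G_L-G_L^2)Z=\frac KL\operatorname{Op}^w(b)+O(L^{-2}),\qquad b=\tfrac14\chi(x)^2\chi(\xi)^2\,v\cos\xi_1 .$$

On $B_{1/2}\times B_{1/2}$, the matrix $b$ has an eigenvalue at least $\frac14\cos\frac12>\frac15$. The calculus gives $L^{-d}\operatorname{Tr}\operatorname{Op}^w(b)^m\to(2\pi)^{-d}\int\operatorname{tr}b^m$ for $m\ge2$. By polynomial approximation, $\operatorname{Op}^w(b)$ has at least $c_0L^d$ eigenvalues above $\frac15$ for large $L$. Here $c_0=\frac12(2\pi)^{-d}|B_{1/2}|^2$ is independent of $K$.

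Since $\|Z\|\le1$, the min–max principle shows that $G_L-G_L^2$ has at least $c_0L^d$ eigenvalues above $K/(6L)$ for large $L$. So $G_L$ has at least that many eigenvalues in $[K/(6L),1-K/(6L)]$. As $h_\alpha\ge0$,
$$\operatorname{Tr}h_\alpha(G_L)\ge c_0L^d\,h_\alpha\big(K/(6L)\big).$$
For $\alpha<1$ the right side has order $L^{d-\alpha}$, which contradicts (1). For $\alpha=1$ it equals $(c_0K/6+o(1))N_L$, which contradicts (1) once $K>6\,\mathfrak W_1(h_1)/c_0$. ∎
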